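\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\W}{{\cal W}}
\newcommand{\hn}{\widehat n}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tR}{\widetilde R}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The $C_2$ Heat-Kernel Coefficient\\[2mm] at Edges of Arbitrary Angle}

\vspace{8mm}
Abstract
\end{center}

We determine the edge contribution to the $C_2$ heat-kernel coefficient of a scalar field on a manifold with piecewise smooth boundary. The dimension and the curvatures are unrestricted. The dihedral angle may take any value between $0$ and $2\pi$ and may vary along the edge, the edge may be twisted, and each face may carry either a Dirichlet or a Robin condition. The angle dependence is given by elementary functions and a few convergent one-dimensional integrals. The formula extends the result of Apps and Dowker for untwisted right-angled edges, and corrects six of its constants.

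\section{Introduction}

The short-time expansion of the heat kernel controls the divergences of one-loop field theory. Its coefficient $C_2$ gives the conformal anomaly in four dimensions and the logarithmic divergence of the Casimir energy of a three-dimensional cavity. For a smooth boundary it has long been known \cite{bg}. Many simple domains have edges, however, and each edge adds a term of its own.

Apps and Dowker \cite{ad}, continuing their work on $C_{3/2}$ \cite{da}, classified the possible edge terms in $C_2$ for a constant dihedral angle. They gave a complete formula only for untwisted right-angled edges, and named the general angle as the main outstanding problem. As far as we know it has remained open. Later work mostly concerns surfaces. Corner terms have been found for geodesic polygons \cite{ucar,schueth}, the heat kernel of a curvilinear polygon has been constructed \cite{nrs}, and Looi and Sher \cite{ls} have computed the Dirichlet $C_{3/2}$ at a curved planar corner. For the related problem of conical singularities see \cite{fursaev}.

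In this paper we find the edge term in general. The result is equation (\ref{result}). It also covers a Dirichlet face meeting a Robin face, including the case in which the condition changes type on a smooth boundary. At a right angle it differs from \cite{ad} in six constants. We trace the difference to one constraint and settle it by an elementary calculation.

The overall strategy comes from \cite{ad}: list the invariants, impose conformal identities in four and six dimensions, and evaluate special cases. Two things are added. Letting the angle vary turns one of the conformal constraints into a differential equation. Second-order perturbation theory about a flat wedge then supplies the functions which symmetry leaves free. Perturbation in the shape of a boundary is familiar from Casimir calculations \cite{emig}, as is the relation of the wedge to hyperbolic space \cite{dkpw}. Finite-part integrals over hyperbolic space have also been used recently for the anomalies of surface defects \cite{dsw}.

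\section{Background}

Let $\M$ be a compact region in a smooth Riemannian $d$-manifold. Its boundary consists of faces $\partial\M_i$ which meet in pairs along smooth closed edges $\I$, at an interior angle $0<\theta<2\pi$. All data are smooth up to the edges. We consider
\[
\Delta=-\nabla^2+\tfrac16R-E,\qquad
G(t)=\Tr e^{-t\Delta}\sim(4\pi t)^{-d/2}\sum_{k=0,1/2,\dots}C_k\,t^k ,
\]
so that a coupling $\xi R$ corresponds to $E=(\frac16-\xi)R$. Each face carries the Dirichlet condition (D) or the Robin condition $\nabla_n\varphi=\psi\varphi$ (R), where $n$ is the inward normal. The operator is defined by its quadratic form. Sectional curvature is positive on a sphere, and the extrinsic curvature $\kappa_{\mu\nu}$, with trace $\kappa$, is positive on the surface of a ball.

The edge integrand $\cS$ is defined by
\begin{equation}\label{c2}
C_2=\int_\M\Big[\frac{R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-R_{\mu\nu}R^{\mu\nu}}{180}+\frac{E^2}{2}\Big]
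+\sum_i\int_{\partial\M_i}\cT+\sum_\I\int_\I\cS .
\end{equation}
The first two integrands are those of the smooth case \cite{bg}:
\begin{align}
360\,\cT&=16R_{\mu\nu\rho\sigma}n^\mu n^\rho\kappa^{\nu\sigma}-4R_{\mu\nu}\kappa^{\mu\nu}-4\kappa R_{nn}+120E\kappa+\cT',\label{face}\\
\cT'_D&=-180\nabla_nE+\tfrac{320}{21}\tr\kappa^3-\tfrac{88}{7}\kappa\,\tr\kappa^2+\tfrac{40}{21}\kappa^3,\nonumber\\
\cT'_R&=180\nabla_nE-720\psi E+\tfrac{32}{3}\tr\kappa^3+8\kappa\,\tr\kappa^2+\tfrac{40}{3}\kappa^3\nonumber\\
&\quad-48\psi(3\kappa^2+\tr\kappa^2)+480\psi^2(\kappa-\psi).\nonumber
\end{align}
Divergences on the faces are counted in $\cS$, as in \cite{ad}.

\medskip\noindent{\bf Locality.}
The existence of a local expansion without logarithms is taken for granted in \cite{ad}. Since our angle varies, we give the scaling argument.

Let $K$ be the heat kernel of $\M$, and $K^0$ that of an extension without boundary. Let $K^i$ be the kernel for a smooth boundary which continues face $i$ past the edge, and ${\cal U}_i$ the thin collar swept out by the inward normals to that face. The integrals of $K^0$ over $\M$ and of $K^i-K^0$ over ${\cal U}_i$ have the classical local expansions. What remains of $G(t)$ is the integral along the diagonal of
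\begin{equation}\label{rem}
1_\M\,(K-K^0)-\sum_i1_{{\cal U}_i}\,(K^i-K^0).
\end{equation}
By finite propagation speed and the Gaussian bounds for Lipschitz domains \cite{ouh}, this is $O(t^{-d/2}e^{-cr^2/t})$, where $r$ is the distance to the edges.

In Fermi polar coordinates $(r,\phi,y)$ about an edge, each region in (\ref{rem}) has the form $\Phi_1(r,y)<\phi<\Phi_2(r,y)$. A change of angular variable makes it a fixed wedge. The metric components in the frame $(\partial_r,r^{-1}\partial_\phi,\partial_y)$ are then smooth in $(r,\phi,y)$ up to $r=0$. Magnify by $1/\epsilon$, with $\epsilon=\sqrt t$, about a point $y_0$ of the edge. Each kernel becomes the time-one kernel of a quadratic form with fixed domain. Its coefficients are smooth in $\epsilon$ down to $\epsilon=0$, where the geometry is flat, and their $\epsilon$-derivatives grow polynomially with distance.

Integrate (\ref{rem}) over the shell $m\le r/\epsilon<m+1$, against a fixed bump function of $(y-y_0)/\epsilon$. By Duhamel's formula and the Gaussian bounds, the result is smooth in $\epsilon$, with derivatives bounded by powers of $m$. (To estimate the trace, split the semigroup into enough factors that two stay undifferentiated.) The result is also $O(e^{-cm^2})$. Interpolating between the two bounds shows that every $\epsilon$-derivative decays rapidly in $m$, so the sum over shells is smooth in $\epsilon$.

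Integration over $y_0$ now gives $t^{-(d-2)/2}$ times an asymptotic series in $t^{1/2}$, with no logarithms. Its coefficients are terms of the Duhamel series about the flat wedge. They are therefore polynomials in the jets of the data, with coefficients depending smoothly on $\theta$. The same argument allows a smearing function and smooth dependence on parameters.

\medskip\noindent{\bf Conformal changes.}
Let $L$ be an operator of the above type and $\Omega$ a positive function. Then $\Omega^{-1}L$ is similar to an operator of the same type for the metric $\Omega g$, and
\begin{equation}\label{conf}
\delta\,\Tr e^{-t\Omega^{-1}L}=-t\,\partial_t\Tr\big(\delta\ln\Omega\;e^{-t\Omega^{-1}L}\big).
\end{equation}
The right side has no constant term. Hence the constant term of $\Tr e^{-t\Omega^{-1}L}$ is independent of $\Omega$, as in the smooth case \cite{bg}. For conformal coupling, $\Delta_{\Omega g}$ is similar to $\Omega^{-1}\Delta_g$ provided that $\psi-\frac{d-2}{2(d-1)}\kappa$ scales as $\Omega^{-1/2}$.

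\section{Invariants of an edge}

Consider one edge, with faces $i=1,2$. Let $\hn_i$ be the unit normal to $\I$ which points into face $i$. Indices $A,B$ are tangent to $\I$ and indices $a,b$ are normal to it. A tilde marks quantities intrinsic to $\I$.

Let $\Pi^a_{AB}$ be the second fundamental form of $\I$, with trace $H^a$. We set
\[
k^i_{AB}=n^i_a\Pi^a_{AB}=\kappa^i_{AB},\qquad
\hk^i_{AB}=\hn^i_a\Pi^a_{AB},
\]
with traces $k_i$ and $\hk_i$. The remaining components of $\kappa^i_{\mu\nu}$ are
\[
\sigma_i=\kappa^i_{\mu\nu}\hn_i^\mu\hn_i^\nu,\qquad v^i_A=\kappa^i_{A\nu}\hn_i^\nu ,
\]
so that $\kappa_i=\sigma_i+k_i$. Differentiating $n_1\cdot n_2=-\cos\theta$ gives
\begin{equation}\label{dtheta}
\tn\theta=-(v_1+v_2),
\end{equation}
which holds at $\theta=\pi$ by continuity. The difference $v_1-v_2$ measures the twist of the edge.

By scaling, $\cS$ is a sum of quadratic terms and of terms linear in second-order quantities. Invariant theory \cite{gilkey} reduces both kinds to contractions.

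\medskip\noindent{\bf Quadratic terms.}
These are products of two of the scalars
\begin{equation}\label{sb}
H^a,\qquad s_i=\sigma_i-\tfrac12k_i,\qquad\beta_i=\psi_i-\tfrac14\sigma_i-\tfrac38k_i ,
\end{equation}
together with $v_i\cdot v_j$ and $\langle\Pi^a,\Pi^b\rangle$. Here $\beta_i$ occurs only on a Robin face, and
\[
\langle k,k'\rangle=k_{AB}k'_{AB}-\tfrac12k_{AA}k'_{BB}.
\]

\medskip\noindent{\bf Linear terms.}
Besides $E$ there are five curvature components: $R_{ABAB}$, the three $R_{aAbA}$, and the sectional curvature ${\cal K}$ of the normal plane. By the Gauss equation we may trade them for $\tR$, the three Ricci components $R_{ab}$, and
\begin{equation}\label{W}
\W={\cal K}-\tfrac12R_{aa}+\tfrac16R .
\end{equation}

The derivative of $\kappa^i_{\mu\nu}$ along the face has three scalar components. The Codazzi equation removes one. A second is $\tn\cdot v_i$ up to quadratic terms, and by (\ref{dtheta}) it becomes quadratic when integrated against a function of $\theta$. We keep the third, and the derivative of $\psi_i$, in the combinations
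\begin{align}
P_i&=\tfrac13\big(\nabla_{\hn_i}\kappa_i-\tn\cdot v_i+s_i\hk_i\big)-\tfrac12R_{\mu\nu}n_i^\mu\hn_i^\nu,\nonumber\\
N_i&=\big(\nabla_{\hn_i}-\tfrac12\hk_i\big)\big(\psi_i-\tfrac13\kappa_i\big)-\tfrac16\tn\cdot v_i .\label{PN}
\end{align}

Apart from $\tR$ and $v_1+v_2$, which are fixed by the metric of $\I$ and by $\theta$, the listed quantities can be prescribed independently along an edge when $d\ge4$. Their coefficients, which are functions of $\theta$, are therefore uniquely determined by $C_2$. Taking the product with a circle shows that they do not depend on $d$, and that the same formula holds for $d=2,3$. The numerical factors in (\ref{sb}), (\ref{W}) and (\ref{PN}) are the same in every dimension.

\section{Conformal invariance in 4 dimensions}

For $d=4$ and $E=0$, (\ref{conf}) says that $C_2$ is invariant under $g\to e^{2\omega}g$. Omitting the homogeneous rescaling, the first-order variations are
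\begin{gather*}
\delta\kappa_{\mu\nu}=-h_{\mu\nu}\nabla_n\omega,\qquad
\delta\psi=-\nabla_n\omega,\qquad
\delta\Pi^a_{AB}=-\delta_{AB}\,\omega_a,\\
\delta R_{\mu\nu}=-2\omega_{\mu\nu}-g_{\mu\nu}\nabla^2\omega,\qquad
\delta\tR=-2\tn^2\omega,\\
\delta(\nabla_{\hn}\kappa)=-3\,\omega_{\mu\nu}n^\mu\hn^\nu+3\,v\cdot\tn\omega+2s\nabla_{\hn}\omega .
\end{gather*}
Here $h$ is the metric of the face, and indices on $\omega$ denote covariant derivatives. It follows that $s_i$, $\beta_i$, $v_i$, $\langle\Pi^a,\Pi^b\rangle$, $\W$ and $N_i$ only rescale, while
\[
\delta P_i=v_i\cdot\tn\omega,\qquad
\delta\sum_ik_i\hk_i=-4\sum_ik_i\nabla_{\hn_i}\omega .
\]
The last equation uses $\sum_i(n_i\otimes\hn_i-\hn_i\otimes n_i)=0$.

The variation of the volume and face terms of (\ref{c2}) vanishes for a smooth boundary, so it is a divergence on each face. This divergence is identified by its second derivatives of $\omega$, which come from the first three terms of (\ref{face}). For either boundary condition it is
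\[
-\tfrac1{45}\widehat\nabla_\mu\big[(\kappa^{\mu\nu}-\kappa h^{\mu\nu})\,\omega_\nu\big],
\]
in agreement with \cite{ad}. The outward conormal of a face is $-\hn_i$. Invariance of $C_2$ thus requires
\[
\delta\int_\I\cS=-\frac1{45}\sum_i\int_\I\big(v_i\cdot\tn\omega-k_i\nabla_{\hn_i}\omega\big).
\]
One solution is $-\frac1{45}\sum_i(P_i+\frac14k_i\hk_i)$. Compare the corner term in McKeown's Gauss--Bonnet formula \cite{mck}.

Any other solution differs from this one by a conformal invariant. We can choose $\omega_{ab}$ and $\omega_a$ freely on $\I$ while keeping $\omega=0$ there, so the invariant contains neither $R_{ab}$ nor $H^a$. For the remaining terms, (\ref{dtheta}) gives
\[
\delta\int_\I\Big[f(\theta)\tR+\sum_if_i(\theta)P_i\Big]=\sum_i\int_\I(f_i-2f')\,v_i\cdot\tn\omega .
\]
Hence $f_1=f_2=2f'$. Restoring $E$, we have reduced the integrand to
\begin{align}
\cS={}&f_EE+f_W\W+f\tR+\big(2f'-\tfrac1{45}\big)(P_1+P_2)-\tfrac1{180}\sum_ik_i\hk_i\nonumber\\
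&+\sum_{i\ {\rm Robin}}w_iN_i+{\cal Q}(s,\beta)+\sum_{i,j}T_{ij}\,v_i\cdot v_j+B_{ab}\langle\Pi^a,\Pi^b\rangle ,\label{form}
\end{align}
where ${\cal Q}$ is a quadratic form. All the unknowns depend only on $\theta$ and on the types of the faces, so we may now compute at constant angle.

\section{The lune}

Put $q=\pi/\theta$. The angular modes $e_\mu(\phi)$ on $[0,\theta]$ have wavenumbers $\mu=q,2q,\dots$ for two Dirichlet faces and $\mu=0,q,2q,\dots$ for two Neumann faces. For one face of each type, $\mu=q/2,3q/2,\dots$. We treat the three cases together by defining
\begin{equation}\label{Q}
(Q_2,Q_4)=\begin{cases}(q^2,\ q^4)&\text{like faces},\\[1mm](-\frac12q^2,\ -\frac78q^4)&\text{unlike faces},\end{cases}
\qquad p=\frac{Q_4-1}{60}.
\end{equation}
Then
\begin{equation}\label{modesum}
\sum_\mu e^{-\mu u}={\rm const}+\frac1q\Big(\frac1u+\frac{Q_2u}{12}-\frac{Q_4u^3}{720}+\cdots\Big).
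\end{equation}

On the lune $0<\phi<\theta$ of the unit 2-sphere, with $E=0$, the eigenvalues are $(\mu+n+\frac12)^2+\frac1{12}$ for $n\ge0$. Write
\[
\sum e^{-(\mu+n+1/2)u}=\frac{\sum_\mu e^{-\mu u}}{2\sinh(u/2)}\sim\sum_jg_ju^j .
\]
By Mellin transformation, the integer powers of $t$ in the heat trace are
\[
e^{-t/12}\big(g_{-2}/2t+g_0-2g_2t+\cdots\big).
\]
The volume part is a fraction $\theta/2\pi$ of the trace on the sphere, and is obtained by setting $Q_2=Q_4=1$. The geodesic faces give only half-odd powers. The two corners together therefore contribute
\[
\frac{Q_2-1}{12q}+\frac{Q_4-1}{360q}\,t+\cdots .
\]

A constant $E$ multiplies the trace by $e^{tE}$, so $f_E$ is the corner term of $C_1$. On the product of the lune with a flat torus we have $\W=\frac13$, and every other invariant vanishes. Thus
\[
f_E=\tfrac16\theta(Q_2-1),\qquad f_W=\theta p .
\]

Next take the product of a flat sector with the unit 2-sphere, for which $\W=\frac13$ and $\tR=2$. The apex contributes only a constant to the trace of the sector, and $C_1$ vanishes on the sphere when $E=0$. So $\cS=0$ at the apex, and
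\begin{equation}\label{f}
f=-\tfrac16\theta p,\qquad 2f'-\tfrac1{45}=p .
\end{equation}

\section{Perturbing the wedge}

Take the product of a flat sector with a flat 2-torus, with $E=0$ and Dirichlet or Neumann faces. Move face $i$ inwards along its normal by $\chi_i=r\gamma_i(r,y)$. On a Neumann face, also switch on $\psi_i$. The sources $\gamma_i$ and $\psi_i$ are smooth and supported near the apex. The face term (\ref{face}) is cubic in them. Through second order, the constant term of $G(t)$ therefore changes by $(16\pi^2)^{-1}\int_\I\cS$.

\medskip\noindent{\bf The second variation.}
Suppose first that the sources vanish near the edge. Let $(\Delta+z)\varphi=0$, and expand the boundary conditions about the flat faces. An unperturbed solution has $\partial_n^2\varphi=0$ on a Dirichlet face and $\partial_n\varphi=\partial_n^3\varphi=0$ on a Neumann face. All terms explicitly quadratic in the sources consequently drop out. Through second order the conditions are
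\[
\varphi+\chi\,\partial_n\varphi=0\quad({\rm D}),\qquad
\partial_n\varphi=(\psi-z\chi)\varphi+\nabla\cdot(\chi\nabla\varphi)\quad({\rm R}),
\]
with $\nabla$ tangential to the face.

Let $\cG_z$ be the unperturbed resolvent. Green's formula turns these conditions into $(1+\cG_zV)\varphi=0$, where $V$ is the boundary form
\begin{equation}\label{V}
V(\varphi,\varphi')=\int_D\chi\,\partial_n\varphi\,\partial_n\varphi'
+\int_R\big[\psi\varphi\varphi'-\chi(\nabla\varphi\cdot\nabla\varphi'+z\varphi\varphi')\big].
\end{equation}
By the argument principle \cite{gs}, the change in $G(t)$ is the sum of the residues of $-te^{tz}\Tr\ln(1+\cG_zV)$. Each residue involves only finite-rank operators. The first- and second-order terms are thus the inverse Laplace transforms of $-t\,\Tr\cG_zV$ and $\frac t2\Tr(\cG_zV)^2$.

These formulas extend to sources which reach the edge. After the problem is pulled back to the fixed wedge, cutting off the sources in $r<\delta$ alters the coefficients of the quadratic form by bounded amounts on a shrinking set. So the variations of $G(t)$ converge as $\delta\to0$. The boundary integrals converge too, because (\ref{V}) contains no derivatives of the sources, $\chi=O(r)$, and the modes behave as $r^\mu$.

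Now put ${\cal L}=\partial_r^2+r^{-1}\partial_r+\nabla_y^2$. On a Neumann face, two solutions obey
\[
\nabla\varphi\cdot\nabla\varphi'+z\varphi\varphi'=\tfrac12{\cal L}(\varphi\varphi')+\frac{\varphi\,\partial_\phi^2\varphi'+\varphi'\partial_\phi^2\varphi}{2r^2}.
\]
Integrate by parts with the measure $r\,dr\,d^2y$, and expand $\varphi=\sum\varphi_\mu e_\mu$ in normalized modes. This removes $z$ and gives
\begin{equation}\label{M}
V=\sum_{\mu,\nu}\int\frac{dr\,d^2y}{r}\,M_{\mu\nu}\,\varphi_\mu\varphi'_\nu,\qquad
M_{\mu\nu}=\sum_ie^i_\mu e^i_\nu\,(\gamma_i\Lambda_i+rb_i),
\end{equation}
where, according to the type of the face,
\[
\Lambda_D=\mu\nu,\quad b_D=0;\qquad
\Lambda_R=\tfrac12(\mu^2+\nu^2),\quad b_R=\psi-\tfrac12r{\cal L}\gamma .
\]
On a Neumann face $e^i_\mu$ is the value of $e_\mu$. On a Dirichlet face it is the inward derivative divided by $\mu$. Its modulus is $\sqrt{2/\theta}$, except that $e^i_0=\sqrt{1/\theta}$.

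The second-order term is now a convolution,
\begin{equation}\label{G2}
G^{(2)}(t)=\frac t2\ \fp\int_0^tdt_1\,\Tr\big[VK(t_1)VK(t-t_1)\big].
\end{equation}
The symbol f.p.\ denotes Hadamard's finite part. It is the correct prescription because, on a half-space, the boundary values of $\cG_z$ and its normal derivatives are odd powers of $(z-\nabla^2)^{1/2}$. These are exactly the finite-part Laplace transforms of the corresponding half-odd powers of $t_1$.

\medskip\noindent{\bf The constant term.}
In (\ref{G2}) there are two boundary points, $x=(r,y)$ and $x'=(r',y')$. We use sources which are homogeneous in $r$ near the edge, and expand their dependence on $y'$ about $y$. After integration over $x'$ and $t_1$, each term is homogeneous in $r$ and $\sqrt t$. The one which can give a constant has the form $r^{-1}J(t/r^2)$.

For $r^2\gg t$ the kernel is that of a half-space, up to exponentially small terms. The Gaussian integral over $x'$ is three-dimensional, so $J$ is there a finite sum of half-odd powers. These powers, and the region where the sources are cut off, yield only half-odd powers of $t$. The constant term per unit area of the edge is therefore
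\begin{equation}\label{const}
\fp\int_0^\infty J(t/r^2)\,\frac{dr}{r}=\frac12\ \fp\int_0^\infty J(t)\,\frac{dt}{t}.
\end{equation}

On the right we have $r=1$. The factor $1/t$ cancels the $t$ in (\ref{G2}), and the two proper times $t_1$ and $t_2=t-t_1$ are integrated independently. Each heat kernel becomes the Green function of the infinite wedge,
\begin{equation}\label{green}
\cG_0=\sum_\mu\frac{e_\mu(\phi)e_\mu(\phi')\,e^{-\mu u}}{4\pi rr'\sinh u},\qquad
\cosh u=\frac{r^2+r'^2+|y-y'|^2}{2rr'} .
\end{equation}
This follows from the Bessel mode sum for $K$ and the integral $\int_0^\infty e^{-x\cosh u}I_\mu(x)\,dx=e^{-\mu u}/\sinh u$. The variable $u$ is the distance in the hyperbolic metric $(dr^2+dy^2)/r^2$.

The finite parts in proper time can be exchanged for one in $u$. To see this, multiply each $K(t_l)$ by $t_l^\eta$ for $t_l<1$. For large ${\rm Re}\,\eta$ the integrals may be done in any order. Continuation to $\eta=0$ reproduces the proper-time finite parts, since all the singular powers are half-odd. If the times are integrated first, the integrand near $x'=x$ is a sum of terms $u^{2j\eta-2n}$ times smooth functions, with $j=0,1,2$ and $n$ an integer. In three dimensions their integrals have no pole at $\eta=0$, and they continue to the finite part in $u$.

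Insert (\ref{M}) and (\ref{green}). The powers of $r'$ combine into the hyperbolic volume element, and a sphere of radius $u$ has area $4\pi\sinh^2u$. With the factors $\frac12$ from (\ref{G2}) and (\ref{const}), we obtain
\begin{equation}\label{master}
\cS^{(2)}=\pi\ \fp\int_0^\infty du\sum_{\mu,\nu}M_{\mu\nu}\,\overline M_{\mu\nu}(u)\,e^{-(\mu+\nu)u}.
\end{equation}
Here $M_{\mu\nu}$ is evaluated at $r=1$, and the bar denotes the mean over the sphere of radius $u$ about that point. On this sphere
\[
r'=(\cosh u-\sinh u\cos\vartheta)^{-1},\qquad|y'-y|=r'\sinh u\sin\vartheta ,
\]
where $\vartheta$ is the polar angle. The two means we need are
\begin{equation}\label{means}
\overline{r'}=\frac{u}{\sinh u},\qquad\overline{|y'-y|^2}=2(u\coth u-1).
\end{equation}
In both uses below, (\ref{master}) converges exponentially at large $u$ for every $\theta$.

\section{Evaluation of the coefficients}

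\noindent{\bf The linear term.}
Take $\gamma=0$, and $\psi=r$ on one Neumann face, so that $\cS=w_i$. The first variation is $-t\int\psi K(t;x,x)$, and its half-space part gives no constant. The scaling step (\ref{const}) then shows that $w_i$ is $-8\pi^2$ times the coincidence limit, at $r=1$, of $\cG_0$ minus its half-space value. By (\ref{modesum}) and (\ref{green}), this limit is $(Q_2-1)/24\pi^2$. Hence
\begin{equation}\label{w}
w_i=w=-\tfrac13(Q_2-1).
\end{equation}

\medskip\noindent{\bf The mode sums.}
In all three cases $\ell=\mu+\nu=Nq$ with $N$ an integer. At fixed $\ell>0$, giving weight $\frac12$ to a zero mode, the Euler--Maclaurin formula yields
\begin{equation}\label{sums}
q\sum1=\ell,\qquad q\sum\mu\nu=\frac{\ell(\ell^2-Q_2)}{6},\qquad q\sum\mu^2\nu^2=\frac{\ell(\ell^4-Q_4)}{30}.
\end{equation}
A product involving both faces carries the sign $(-1)^N$ for like faces and $(-1)^{N-1}$ for unlike faces. The sums over $N$ are derivatives of $\frac14\,{\rm cosech}^2(qu/2)$ or $\frac14\,{\rm sech}^2(qu/2)$, and
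\[
\fp\int_0^\infty\frac{\cos xu\,du}{4\sinh^2(qu/2)}=-\frac{\pi x\coth\theta x}{2q^2},\qquad
\int_0^\infty\frac{\cos xu\,du}{4\cosh^2(qu/2)}=\frac{\pi x}{2q^2\sinh\theta x}.
\]
Define
\begin{equation}\label{h}
h_{11}=h_{22}=\coth\theta x,\qquad h_{12}=h_{21}=\pm\,{\rm cosech}\,\theta x ,
\end{equation}
with the upper sign for like faces. For each product $\Lambda$ of two vertex factors we then have
\begin{equation}\label{ft}
\pi\ \fp\int_0^\infty du\,\cos xu\sum_{\mu+\nu>0}e^i_\mu e^i_\nu e^j_\mu e^j_\nu\,\Lambda\,e^{-(\mu+\nu)u}=2xF(x)h_{ij}(x),
\end{equation}
where $F$ is $-(q/\ell)\sum\Lambda$ evaluated at $\ell^2=-x^2$.

For $\Lambda=1$ we get $F=-1$. Since $\Lambda_R=\frac12\ell^2-\mu\nu$, the other cases follow from (\ref{sums}). Labelled by their vertex factors, they are
\begin{gather}
F_D=\frac{Q_2+x^2}{6},\qquad F_R=\frac{2x^2-Q_2}{6},\qquad F_{DD}=\frac{Q_4-x^4}{30},\nonumber\\
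F_{RR}=\frac{2Q_4+10Q_2x^2-7x^4}{60},\qquad F_{DR}=-\frac{2Q_4+5Q_2x^2+3x^4}{60}.\label{F}
\end{gather}
We write $F_i$ and $F_{ij}$ for the polynomials belonging to the types of faces $i$ and $j$. To apply (\ref{ft}) to (\ref{master}), we use
\[
\frac{u}{\sinh u}=\frac\pi2\int_0^\infty\frac{\cos xu\,dx}{\cosh^2(\pi x/2)},\qquad
u\coth u-1=\frac\pi2\int_0^\infty\frac{(1-\cos xu)\,dx}{\sinh^2(\pi x/2)} .
\]
The order of integration can be exchanged. Indeed the $u$-integrands are even and meromorphic, so each finite part is half of an ordinary integral along a line just above the real axis.

\medskip\noindent{\bf Curved faces.}
Take $\gamma_i=\frac12\sigma_ir$ and $\psi_i$ constant. Then $s_i=\sigma_i$ and $b_i=\psi_i-\frac14\sigma_i=\beta_i$, and (\ref{form}) reduces to ${\cal Q}$. Since $M_{\mu\nu}$ is proportional to $r$, the first mean in (\ref{means}) applies. We find
\begin{equation}\label{quad}
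{\cal Q}=\sum_{i,j}\Big[\tfrac14X_{ij}s_is_j+Y_{ij}s_i\beta_j+Z_{ij}\beta_i\beta_j\Big],
\end{equation}
with
\begin{gather}
X_{ij}=\pi\int_0^\infty\frac{xF_{ij}h_{ij}\,dx}{\cosh^2(\pi x/2)},\qquad
Y_{ij}=\pi\int_0^\infty\frac{xF_ih_{ij}\,dx}{\cosh^2(\pi x/2)},\nonumber\\
Z_{ij}=Z_0-\pi\int_0^\infty\frac{xh_{ij}\,dx}{\cosh^2(\pi x/2)} .\label{XYZ}
\end{gather}
We set $Y_{ij}=0$ unless face $j$ is Robin, and $Z_{ij}=0$ unless $i$ and $j$ are both Robin. The constant $Z_0$ is the term $\mu=\nu=0$ of (\ref{master}). It equals $\pi q^2/4$ at an edge between two Robin faces, and vanishes otherwise.

\medskip\noindent{\bf Twist and variable angle.}
Take $\gamma_i=\tau_i(y)$, and $\psi_i=\frac12r\nabla_y^2\tau_i$ on a Robin face, so that $b_i=0$. The edge stays in place. Up to cubic terms, $v_i=\tn\tau_i$ and $\nabla_{\hn_i}\kappa_i=\tn^2\tau_i$. Thus $P_i$ and $N_i$ vanish to the order required, and (\ref{form}) reduces to $\sum T_{ij}v_i\cdot v_j$.

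The constant term of $G^{(2)}$ comes from the second-order Taylor term of $\tau_j(y')$. By (\ref{means}), its mean is $\frac12(u\coth u-1)\tn^2\tau_j$. The term $\mu=\nu=0$ is absent because $\Lambda_R$ vanishes there. Integrating by parts along the edge and using (\ref{ft}), we get
\begin{equation}\label{T}
T_{ij}=\frac\pi2\int_0^\infty\frac{xF_{ij}h_{ij}-\big(xF_{ij}h_{ij}\big)\big|_{x=0}}{\sinh^2(\pi x/2)}\,dx .
\end{equation}

\section{Conformal invariance in 6 dimensions}

Only $B_{ab}$ remains. Let $g_0$ be the flat metric on the product of a sector with a 4-torus, and let $\Delta_0$ be its Laplacian with Dirichlet or Neumann faces. Consider $g=\Omega g_0$, with conformal coupling $E=-R/30$ and $\psi=\frac25\kappa$. Near the apex we take $\Omega=1+2\alpha_ax^a$, where $\alpha$ is a small constant vector in the normal plane. We cut off $\Omega-1$ further out.

Apply (\ref{conf}) to $L=\Delta_0+z\Omega$. It shows that $e^{-tz}\Tr e^{-t\Delta_g}$ and $\Tr e^{-t(\Delta_0+z\Omega)}$ have the same constant term. The parts linear in $z$ say that $C_2$ for the metric $g$ equals the flat $C_2$ smeared with $\Omega$. In particular, it is affine in $\alpha$.

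The volume integrand of (\ref{c2}) is $1/180$ times the square of the Weyl tensor, and so vanishes. The faces are umbilic, with
\[
\kappa_{\mu\nu}=\lambda h_{\mu\nu},\qquad\lambda=-\tfrac12\Omega^{-3/2}\partial_n\Omega,\qquad R=-5\Omega^{-2}\partial^2\Omega .
\]
The cubic terms of (\ref{face}) cancel for both conditions. What is left is
\[
\sqrt h\,\cT=\pm\tfrac1{360}\,\Omega^{5/2}\,(6\nabla_nR-24\lambda R)=\mp\tfrac1{12}\,\partial_n\partial^2\Omega ,
\]
with the upper sign for Dirichlet. This is linear in $\alpha$, so the edge term must be affine in $\alpha$ too. But it is homogeneous of degree two. Hence $\cS=0$ for this geometry.

Put $\lambda_i=-\alpha\cdot n_i$ and $\hl_i=-\alpha\cdot\hn_i$. On the edge,
\begin{gather*}
\Pi^a_{AB}=-\alpha^a\delta_{AB},\qquad\nabla_{\hn_i}\kappa_i=15\lambda_i\hl_i,\\
R_{\mu\nu}=12\alpha_\mu\alpha_\nu-2\alpha^2g_{\mu\nu},\qquad{\cal K}=2\alpha^2 .
\end{gather*}
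Thus $E$, $\tR$ and $v_i$ vanish, and
\begin{gather*}
\W=-2\alpha^2,\qquad\langle\Pi^a,\Pi^b\rangle=-4\alpha^a\alpha^b,\qquad s_i=-\lambda_i,\qquad\beta_i=\tfrac14\lambda_i,\\
k_i\hk_i=16\lambda_i\hl_i,\qquad P_i=-\tfrac73\lambda_i\hl_i,\qquad N_i=\tfrac13\lambda_i\hl_i .
\end{gather*}
Setting (\ref{form}) to zero gives
\[
4B_{ab}\alpha^a\alpha^b={\cal Q}\big(-\lambda,\tfrac14\lambda\big)-2\theta p\,\alpha^2
-\Big(\frac{7p}{3}+\frac4{45}\Big)\sum_i\lambda_i\hl_i+\frac w3\sum_{i\ {\rm Robin}}\lambda_i\hl_i .
\]
Since $\alpha$ is arbitrary, this fixes $B_{ab}$ for every angle, including $\theta=\pi$.

\section{The general coefficient}

Collecting the results, the edge integrand of $C_2$ in any dimension is
\begin{equation}\label{result}
\boxed{\begin{aligned}
\cS={}&\frac\theta6(Q_2-1)E+\theta p\Big(\W-\frac16\tR-\frac12\langle\Pi^a,\Pi^a\rangle\Big)\\
&+\sum_i\Big[pP_i-\frac{k_i\hk_i}{180}-\Big(\frac{7p}{12}+\frac1{45}\Big)\langle k^i,\hk^i\rangle\Big]\\
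&-\frac{Q_2-1}{3}\sum_{i\ {\rm Robin}}\Big[N_i+\frac1{12}\langle k^i,\hk^i\rangle\Big]\\
&+\sum_{i,j}\Big[\frac14X_{ij}s_is_j+Y_{ij}s_i\beta_j+Z_{ij}\beta_i\beta_j+T_{ij}\,v_i\cdot v_j\\
&\qquad\qquad+\frac1{64}\big(4X_{ij}-4Y_{ij}+Z_{ij}\big)\langle k^i,k^j\rangle\Big].
\end{aligned}}
\end{equation}
The invariants are defined in section 3, and $Q_2$, $Q_4$ and $p$ in (\ref{Q}). The functions $X,Y,Z,T$ are the integrals (\ref{XYZ}) and (\ref{T}). All of them are evaluated at the local value of $\theta$.

As an example, take the Dirichlet lens in $\mathbb R^3$ formed by intersecting two unit balls. Here $\sigma_i=k_i=1$ and $\hk_i=\cot\frac\theta2$. The edge has length $2\pi\sin\frac\theta2$, and
\[
\cS=\frac\pi{160}\int_0^\infty\frac{x(q^4-x^4)\coth(\theta x/2)}{\cosh^2(\pi x/2)}\,dx
-\frac{\theta p}{4\sin^2(\theta/2)}-\Big(\frac p4+\frac1{30}\Big)\cot\frac\theta2 .
\]

A first check is that an edge drawn on a smooth boundary must contribute nothing. There $\theta=\pi$, $p=w=0$, $\hk^2=-\hk^1$ and $v_2=-v_1$, while $k^i$, $s_i$ and $\beta_i$ agree on the two faces. The integral $\int_0^\infty x^n\,{\rm cosech}\,\pi x\,dx$ equals $\frac14,\frac18,\frac14$ for $n=1,3,5$. For like faces this gives
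\[
X_{11}+X_{12}=Y_{11}+Y_{12}=Z_{11}+Z_{12}=T_{11}-T_{12}=0 ,
\]
so (\ref{result}) vanishes. This condition was not used in the derivation.

\section{Right-angled edges and product manifolds}

At $\theta=\pi/2$ the integrals are elementary. For $n=1,3,5$ respectively,
\begin{align*}
\pi\int_0^\infty\frac{x^nh_{11}\,dx}{\cosh^2(\pi x/2)}&=\frac\pi2,\ \ \frac\pi4,\ \ \frac\pi2,\\
\pi\int_0^\infty\frac{x^n|h_{12}|\,dx}{\cosh^2(\pi x/2)}&=\pi-2,\ \ 2\pi-6,\ \ 16\pi-50 .
\end{align*}
For like faces the coefficients are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
&X_{11}&X_{12}&Y_{11}&Y_{12}&Z_{11}&Z_{12}&T_{11}&T_{12}\\\hline
{\rm DD}&\frac\pi4&\frac35&0&0&0&0&\frac4{9\pi}&-\frac4{15\pi}\\
{\rm RR}&\frac{3\pi}8&\frac{23}{30}&-\frac\pi4&-\frac23&\frac\pi2&2&\frac{14}{9\pi}&\frac2{5\pi}
\end{array}
\]

To compare with \cite{ad}, set $v_i=0$ and use $k^1=\hk^2$, $k^2=\hk^1$. The terms of (\ref{result}) proportional to $\pi$ agree with those given there. So do all the terms containing $\psi$, once the $\kappa_i\psi_j$ in the bracket multiplying $\pi$ is read as $\kappa_i\psi_i$. In the notation of \cite{ad}, the remaining terms are
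\begin{multline*}
a_4\sum_iR_{\mu\nu}n_i^\mu\hn_i^\nu+c_1\sum_i\kappa_i\hk_i+c_2\,\kappa_1\kappa_2\\
+c_3\,\hk_1\hk_2+c_4\,\hk^1_{AB}\hk^2_{AB}+d_1\sum_i\nabla_{\hn_i}\kappa_i ,
\end{multline*}
and we find
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccccc}
&a_4&c_1&c_2&c_3&c_4&d_1\\\hline
{\rm Dirichlet}&-\frac18&-\frac{11}{30}&\frac3{10}&\frac{49}{90}&-\frac{47}{180}&\frac1{12}\\
{\rm Robin}&-\frac18&-\frac7{10}&\frac{29}{30}&\frac{49}{90}&-\frac{47}{180}&\frac5{12}
\end{array}
\]
In both rows these exceed the values in \cite{ad} by
\[
\tfrac{49}{540}\,\big(-\tfrac32,\ 10,\ -6,\ -14,\ -5,\ 1\big).
\]

The discrepancy has a single source. Section 4 of \cite{ad} treats seven structures in the conformal variation as independent. The last is independent of the others only through $(v_1+v_2)\cdot\tn\omega$. By (\ref{dtheta}), this vanishes at constant angle. The Dirichlet constraint $3d_1=-\frac1{45}$ obtained from it therefore does not follow. When the angle is allowed to vary, it is replaced by $3d_1=2f'-\frac1{45}$, so that
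\[
d_1=\frac{q^4-1}{180}.
\]

This can be tested directly on the Dirichlet quadrant in the plane. Move one side inwards by $\chi=\epsilon r^3/6$ near the corner, so that $\nabla_{\hn}\kappa=\epsilon$. Hadamard's formula and the method of images give
\[
\delta G=-t\int\chi\,\partial_n\partial_{n'}K\,dr=-\frac1{4\pi t}\int\chi\,\big(1-e^{-r^2/t}\big)\,dr .
\]
The first term is the change of area. The second is $\epsilon t/48\pi$. Hence $d_1=\frac1{12}$, rather than the value $-\frac1{135}$ of \cite{ad}.

Products of two manifolds with boundary give a further check, since we have not used them. The heat trace factorizes, and $C_1$ contains $\frac13\int\kappa$ for either condition. So the coefficient of $k_1k_2$ on such a product must be $\frac19$. For like faces this says $2c_1+c_2+c_3=\frac19$, which both rows of the table satisfy.

If face 1 is Dirichlet and face 2 is Neumann, then $p=-\frac14$, $w=1$, $X_{12}=-\frac{17}{30}$ and $Y_{12}=\frac13$. On the product, $s_i=-\frac12k_i$, $\beta_2=-\frac38k_2$ and $\langle k^1,k^2\rangle=-\frac12k_1k_2$. The contributions of ${\cal Q}$, $P_i$, $k_i\hk_i$, $N_2$ and $B_{ab}$ to the coefficient of $k_1k_2$ are
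\[
-\frac1{120}+\frac1{12}-\frac1{90}+\frac16-\frac{43}{360}=\frac19 ,
\]
as required.

\section{Conclusions}

Equation (\ref{result}) gives the whole edge term of the scalar $C_2$ coefficient, with no restriction on the angle or the twist. In four dimensions it gives the integrated conformal anomaly of a scalar field on a manifold with edges. The smeared coefficient and cocycle function of \cite{ad} were computed from the six constants corrected above, and need revising accordingly.

We have not treated vertices, where three or more faces meet. Nor have we treated spinors with local mixed conditions. For spinors the projectors on the two faces need not commute, so the problem does not split into the three scalar cases. The perturbative method of section 6 should adapt to them, but a substitute for the six-dimensional identity would be needed.

\begin{thebibliography}{99}
\bibitem{bg} T.P. Branson and P.B. Gilkey, {\it The asymptotics of the Laplacian on a manifold with boundary}, Comm. Partial Diff. Eq. {\bf 15} (1990) 245.
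\bibitem{ad} J.S. Apps and J.S. Dowker, {\it The $C_2$ heat-kernel coefficient in the presence of boundary discontinuities}, hep-th/9712019. Our comparisons refer to the arXiv text.
\bibitem{da} J.S. Dowker and J.S. Apps, {\it Further functional determinants}, hep-th/9502015.
\bibitem{ucar} E. U\c{c}ar, {\it Spectral invariants for polygons and orbisurfaces}, thesis, Humboldt-Universit\"at zu Berlin (2017).
\bibitem{schueth} D. Schueth, {\it On the corner contributions to the heat coefficients of geodesic polygons}, arXiv:1812.06119.
\bibitem{nrs} M. Nursultanov, J. Rowlett and D. Sher, {\it The heat kernel on curvilinear polygonal domains in surfaces}, Ann. Math. Qu\'ebec {\bf 49} (2025) 1.
\bibitem{ls} S. Looi and D. Sher, {\it The heat trace for domains with curved corners}, arXiv:2512.04422.
\bibitem{fursaev} D.V. Fursaev, {\it Spectral geometry and one-loop divergences on manifolds with conical singularities}, Phys. Lett. B {\bf 334} (1994) 53.
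\bibitem{emig} T. Emig, A. Hanke, R. Golestanian and M. Kardar, {\it Normal and lateral Casimir forces between deformed plates}, cond-mat/0211193.
\bibitem{dkpw} O. Diatlyk, H. Khanchandani, F.K. Popov and Y. Wang, {\it Defect fusion and Casimir energy in higher dimensions}, arXiv:2404.05815.
\bibitem{dsw} O. Diatlyk, Z. Sun and Y. Wang, {\it Defect anomalies at a distance}, arXiv:2611.08476.
\bibitem{ouh} E.M. Ouhabaz, {\it Analysis of Heat Equations on Domains}, Princeton University Press (2005).
\bibitem{gilkey} P.B. Gilkey, {\it Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press (1995).
\bibitem{mck} S.E. McKeown, {\it Extrinsic curvature and conformal Gauss--Bonnet for four-manifolds with corner}, arXiv:2010.07502.
\bibitem{gs} I.C. Gohberg and E.I. Sigal, {\it An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR Sbornik {\bf 13} (1971) 603.
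\end{thebibliography}

\end{document}
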